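# All interface laws generated by thin periodic perfect conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every effective interface condition for the time-harmonic Maxwell equations that can be produced by a periodic layer of perfect conductors whose period and thickness tend to zero. No assumption is made on the shape or connectedness of the conductors. Along a subsequence, the limit is always a family of scalar wave equations on the interface, coupled to the tangential electric field by constant real linear constraints. Conversely, every such system occurs. We deduce that the sufficient conditions of Schweizer and Wiedemann for transmission, reflection and polarization are also necessary, and that these are the only possible strong limits. We also show that the $L^2$ bound assumed in earlier work can fail at all real frequencies simultaneously.

## 1. Introduction

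### 1.1 Setting

Let $\Gamma\subset\mathbb R^2$ be a bounded Lipschitz domain or $\mathbb R^2$ itself. We identify it with $\Gamma\times\{0\}$ and put $\Omega=\Gamma\times(-1,1)$. Write $x=(x',x_3)$ and $u_t=(u_1,u_2)$.

A *screen of size* $\eta\in(0,\frac12]$ is a closed $\eta\mathbb Z^2$-periodic set $\Sigma\subset\mathbb R^2\times(0,\eta)$ with Lipschitz boundary. In a *sequence of screens* $\Sigma_n$, the sizes $\eta_n$ tend to zero and the shapes vary arbitrarily. For $\Gamma=(0,1)^2$ this is the geometry of [1].

For nonzero constants $\omega,\varepsilon,\mu$ and $L^2$ sources, consider
$$\operatorname{curl}E=i\omega\mu H+f_h,\qquad \operatorname{curl}H=-i\omega\varepsilon E+f_e\quad\text{in }\Omega\setminus\Sigma,$$
with perfectly conducting boundary. As in [1], extend the fields by zero. Put $z=\omega^2\varepsilon\mu$ and
$$V(\Sigma)=\{E\in H_0(\operatorname{curl},\Omega):E=0\text{ a.e. on }\Sigma\}.$$
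Eliminating $H$, we seek $E\in V(\Sigma)$ with
$$A_z(E,\phi):=(\operatorname{curl}E,\operatorname{curl}\phi)-z(E,\phi)=f(\phi)\qquad\text{for all }\phi\in V(\Sigma).\tag{1}$$
Here $f(\phi)=(f_h,\operatorname{curl}\phi)+i\omega\mu(f_e,\phi)$ is an arbitrary bounded antilinear functional on $H_0(\operatorname{curl},\Omega)$. Weak (strong) $L^2$ convergence of $(E_n,H_n)$ is equivalent to weak (strong) convergence of $E_n$ in $H_0(\operatorname{curl},\Omega)$. Convergence of solutions always refers to this space.

Call $z$ *absorbing* if $z\notin[0,\infty)$. In that case $|\alpha-z\beta|\ge c(\alpha+\beta)$ for $\alpha,\beta\ge0$. By Lax–Milgram, (1) then has a unique solution, bounded independently of $\Sigma$.

### 1.2 Previous results

Delourme and Hewett [3] treated three model geometries. Schweizer and Wiedemann [1, Theorem 2.1] proved that weak limits are reflected, transmitted or polarized if the screens are asymptotically connected or disconnected in each coordinate direction. Their definitions are recalled in Section 5. The polarizing limit problem is analysed in [4].

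The most recent result I know of is [2]. For straight parallel wires of relative radius $e^{-\alpha\pi/\eta}$ it derives a fourth law,
$$[H_1]=0,\qquad (z+\partial_1^2)[H_2]=-\frac{2i\omega\varepsilon}{\alpha}E_1\quad\text{on }\Gamma,\tag{2}$$
where brackets denote jumps. This is an interface version of the bulk law in [5]. The paper [2] also treats wires of finite conductivity, which are not considered here. Both [1] and [2] assume that the solutions are bounded in $L^2$.

These results identify particular limits. We determine the set of all limits. Closure problems of this kind were solved for the scalar Dirichlet problem by Dal Maso and Mosco [6], and for elasticity by Camar-Eddine and Seppecher [7]. Milton and Seppecher [8] obtained realization theorems for networks at a fixed frequency.

### 1.3 Results

Let $\mathcal H=\ell^2$ over the reals. Any separable real Hilbert space may be used instead, by embedding it in $\ell^2$. Real spaces and operators are complexified when necessary.

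**Definition.** A *law* is a closed real linear subspace $\mathcal L\subset\mathbb R^2\times\mathcal H\times\mathcal H^2$.

Its energy space $\mathbb V_{\mathcal L}$ consists of all
$$(E,p,b)\in H_0(\operatorname{curl},\Omega)\times L^2(\Gamma;\mathcal H)\times L^2(\Gamma;\mathcal H^2)$$
whose zero extensions satisfy $(E_t|_{x_3=0},\,p,\,b-\nabla p)\in\mathcal L$ as distributions on $\mathbb R^2$. Explicitly,
$$\Big(E^\varphi_t(0),\ \int\varphi p,\ \int(\varphi b+\nabla\varphi\otimes p)\Big)\in\mathcal L\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^2),\tag{3}$$
where $E^\varphi(x_3)=\int\varphi E\,dx'$. Note that $E^\varphi_t\in H_0^1(-1,1)^2$ depends continuously on $E$, so $\mathbb V_{\mathcal L}$ is closed.

The *$\mathcal L$-problem* is to find $(E,p,b)\in\mathbb V_{\mathcal L}$ with
$$A_z(E,\phi)+(b,\tilde b)_\Gamma-z(p,\tilde p)_\Gamma=f(\phi)\qquad\text{for all }(\phi,\tilde p,\tilde b)\in\mathbb V_{\mathcal L}.\tag{4}$$
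It is uniquely solvable for absorbing $z$. Integration by parts gives Maxwell's equations off $\Gamma$. With the surface current $\mathsf j=\mathbf e_3\times[H]$, it also gives the interface conditions
$$(E_t,\ p,\ b-\nabla p)\in\mathcal L,\qquad(i\omega\mu\,\mathsf j,\ -zp-\operatorname{div}b,\ b)\in\mathcal L^\perp.\tag{5}$$

We say that $\Sigma_n$ *generates* $\mathcal L$ if, for all $\Gamma$, $z$ and $f$, every weak limit of solutions of (1) along a subsequence is the first component of a solution of (4). For absorbing $z$, the whole sequence of solutions then converges weakly.

**Theorem 1 (classification).**

**(A)** Every sequence of screens has a subsequence that generates a law.

**(B)** For every law $\mathcal L$ and all sizes $\eta_n\to0$, there are screens of these sizes that generate $\mathcal L$.

Thus the possible limit problems are exactly the problems (4). Different laws may give the same equations for $E$.

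For a subspace $D\subset\mathbb R^2$, the law $D\times\{0\}\times\{0\}$ gives the *$D$-problem*. This is (1) posed on the space $V_D$ of fields with $E_t\in D$ on $\{x_3=0\}$. The cases $\dim D=0,1,2$ are reflection, polarization and transmission.

**Theorem 2 (converse to [1]).** Fix an absorbing $z$ and a subspace $D\subset\mathbb R^2$. For a sequence of screens the following are equivalent.

- (a) It is asymptotically disconnected in every direction in $D$ and asymptotically connected in every direction in $D^\perp$.
- (b) For every $f$, the solutions converge weakly to the solution of the $D$-problem.
- (c) For every $f$, they converge strongly to that solution.

Moreover, if the solutions converge strongly for every $f$, then (a)–(c) hold for some $D$.

The next result concerns the boundedness question raised in [1, Section 2].

**Theorem 3 (Ohm's law and blow-up).** Let $\Gamma=(0,1)^2$ and $\varepsilon=\mu=1$. There is a sequence of screens with both of the following properties.

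- (i) For $\operatorname{Im}\omega>0$, the limit satisfies Ohm's law $\mathsf j=E_t$.
- (ii) For one fixed source supported away from $\Gamma$, and for every real $\omega>0$, no subsequence admits solutions $(E_n,H_n)$ bounded in $L^2$.

Section 6 also shows that every local passive reciprocal sheet occurs, and gives a sharp restriction on spatial dispersion.

The proofs use Tartar's oscillating test functions, the compactness argument of two-scale convergence [9], and logarithmic cutoffs as in [10]. Imposing linear constraints by ideal transformers is an idea from classical network synthesis. Our transformer is modelled on the common-mode choke of electrical engineering.

## 2. Preliminaries

### 2.1 Test functions

Let $X=H_0^1(-1,1)^2\times L^2(-1,1)$. We regard its elements as fields depending only on $x_3$, so that $\operatorname{curl}U=\mathbf e_3\times U'$. Put
$$\widehat{\mathcal L}=\{(U,q,a)\in X\times\mathcal H\times\mathcal H^2:(U_t(0),q,a)\in\mathcal L\}.$$

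**Lemma 4.** The triples
$$(\varphi U,\ \varphi q,\ \varphi a+\nabla\varphi\otimes q),\qquad\varphi\in C_c^\infty(\Gamma),\quad(U,q,a)\in\widehat{\mathcal L},\tag{6}$$
span a dense subspace of $\mathbb V_{\mathcal L}$.

*Proof.* They satisfy (3). Condition (3) is preserved by horizontal translation and mollification. It is also preserved by
$$(E,p,b)\mapsto(\zeta E,\zeta p,\zeta b+\nabla\zeta\otimes p),\qquad\zeta\in C_c^\infty(\mathbb R^2).$$
Use a partition of unity and translate the boundary pieces into $\Gamma$, or cut off at infinity if $\Gamma=\mathbb R^2$. Then mollify. This approximates any element by elements for which
$$x'\mapsto\big(E(x',\cdot),\,p(x'),\,(b-\nabla p)(x')\big)$$
belongs to $C_c^\infty(\Gamma;\widehat{\mathcal L})$. Expand this function in an orthonormal basis of $\widehat{\mathcal L}$. The expansion converges in $H^1(\Gamma;\widehat{\mathcal L})$, whose norm controls that of $\mathbb V_{\mathcal L}$. ∎

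### 2.2 Periodic fields

Let $L_\eta$ be the space of $\eta\mathbb Z^2$-periodic vector fields on $\mathbb R^2\times(-1,1)$ with finite norm
$$\|u\|^2=\eta^{-2}\int_{(0,\eta)^2\times(-1,1)}|u|^2.$$
Let $X_\eta$ consist of those with $\operatorname{curl}u\in L_\eta$ and zero tangential trace at $x_3=\pm1$. Its norm is given by $\|u\|_X^2=\|u\|^2+\|\operatorname{curl}u\|^2$. Let $X(\Sigma)\subset X_\eta$ be the subspace of fields vanishing on $\Sigma$.

Write $\bar u(x_3)$ for the horizontal mean, and $1_{\rm out}$ for the indicator of $\{x_3\notin(0,\eta)\}$. The following closed subspaces of $L_\eta$ hold the electric and magnetic fields that are lost in a weak limit:
$$\mathcal H_\eta=\{w:\bar w_t=0,\ \partial_1w_2=\partial_2w_1,\ 1_{\rm out}\bar w_3=0\},\qquad\mathcal B_\eta=\{w:\bar w_3=0,\ 1_{\rm out}\bar w_t=0\}.$$
Let $P_E$ and $P_B$ be the orthogonal projections onto them. Define
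$$S:\mathcal H_\eta^2\to L_\eta,\qquad Sa=\mathbf e_1\times a_1+\mathbf e_2\times a_2.$$

**Lemma 5.** We have $SS^*=P_B$. Each $u\in X_\eta$ satisfies
$$u=P_Eu+\bar u_t+1_{\rm out}\bar u_3\mathbf e_3+u^\perp,\qquad\|u^\perp\|\le\eta\|\operatorname{curl}u\|,\tag{7}$$
$$\operatorname{curl}u=P_B\operatorname{curl}u+1_{\rm out}\operatorname{curl}\bar u,\tag{8}$$
$$P_B(\mathbf e_\nu\times u)=\mathbf e_\nu\times P_Eu+P_B(\mathbf e_\nu\times u^\perp)\qquad(\nu=1,2).\tag{9}$$

*Proof.* Expand in horizontal Fourier modes $m\in2\pi\eta^{-1}\mathbb Z^2$. For $m\ne0$, $P_B$ is the identity and $P_E$ removes the component along $\mathbf e_3\times m$. For $m=0$, both projections restrict to $0<x_3<\eta$. There $P_E$ keeps the vertical component and $P_B$ keeps the horizontal components.

We have
$$S^*w=\big(P_E(0,w_3,-w_2),\ P_E(-w_3,0,w_1)\big).$$
For $m\neq0$, its squared modulus is $|w_t|^2+(m_1^2+m_2^2)|m|^{-2}|w_3|^2=|w|^2$. For $m=0$ it is $(1-1_{\rm out})|w_t|^2$. Thus $\|S^*w\|=\|P_Bw\|$, which gives $SS^*=P_B$.

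Let $u^\perp$ be the sum of the components along $\mathbf e_3\times m$. Each has modulus $|m|^{-1}$ times that of the corresponding coefficient of $(\operatorname{curl}u)_3$. This proves (7). Formula (8) follows from the description of $P_B$. Inserting (7) into $P_B(\mathbf e_\nu\times u)$ gives (9). ∎

## 3. Proof of Theorem 1(A)

To the screen $\Sigma_n$ associate the linear space
$$\mathcal L_n=\{(\bar u_t(0),P_Eu,a):u\in X(\Sigma_n),\ a\in\mathcal H_{\eta_n}^2,\ Sa=P_B\operatorname{curl}u\}.$$
By Lemma 5, the choice $a=S^*\operatorname{curl}u$ is always allowed.

We write $\Sigma_n\to\mathcal L$ if there are real linear isometries $J_n:\mathcal H\to\mathcal H_{\eta_n}$ with the following two properties. They act on triples componentwise, and as the identity on $\mathbb R^2$.

- **(R)** For each $\xi\in\mathcal L$, $\operatorname{dist}(J_n\xi,\mathcal L_n)\to0$.
- **(C)** For each bounded sequence $\xi_n\in\mathcal L_n$, all weak cluster points of $J_n^*\xi_n$ lie in $\mathcal L$.

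Both properties pass to subsequences. Theorem 1(A) follows from Lemma 6 and Proposition 8.

**Lemma 6.** Every sequence of screens has a subsequence with $\Sigma_n\to\mathcal L$ for some law $\mathcal L$.

*Proof.* Let $\Pi_n$ be the orthogonal projection onto $\overline{\mathcal L_n}$. We put it in block tridiagonal form, as in the Lanczos procedure. Set $N_0=0$ and $N_{k+1}=10N_k+7$. For fixed $n$, we construct nested subspaces $F_k\subset\mathcal H_{\eta_n}$ of dimension $N_k$, with dense union, such that
$$\Pi_n(\mathbb R^2\times F_k^3)\subset\mathbb R^2\times F_{k+1}^3.$$
The inclusion requires adjoining at most $3(2+3N_k)$ vectors to $F_k$. We also adjoin the $k$th vector of a dense sequence, and enlarge the space to dimension $N_{k+1}$ if necessary.

An orthonormal basis adapted to the $F_k$ defines a unitary $J_n$. Put $\Pi_n'=J_n^*\Pi_nJ_n$. For each finitely supported $\xi$, the vectors $\Pi_n'\xi$ are bounded and lie in a finite-dimensional space independent of $n$. Hence a diagonal subsequence of $\Pi_n'$ converges strongly. The limit is an orthogonal projection; let $\mathcal L$ be its range.

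For $\xi\in\mathcal L$ we have $\Pi_n'\xi\to\xi$, which gives (R). For $\zeta\perp\mathcal L$ we have $(J_n^*\xi_n,\zeta)=(J_n^*\xi_n,\Pi_n'\zeta)\to0$, which gives (C). ∎

**Lemma 7.** (a) Each $\xi\in\mathcal L_n$ arises from a field $u$ with $\|u\|_X\le C|\xi|$, where $C$ is absolute.

(b) If $\Sigma_n\to\mathcal L$ and $(U,q,a)\in\widehat{\mathcal L}$, there are $u_n\in X(\Sigma_n)$ with $\bar u_{n,t}(0)\to U_t(0)$ and
$$\|u_n-U-J_nq\|+\|\operatorname{curl}u_n-\operatorname{curl}U-SJ_na\|\to0.$$

*Proof.* If $u$ represents $\xi$, then $\|\bar u_t'\|_{L^2(0,\eta_n)}\le\|P_B\operatorname{curl}u\|\le|\xi|$. So $\bar u_t$ varies by at most $\sqrt{\eta_n}|\xi|$ across the layer.

Adding an element of $X$ that vanishes on $(0,\eta_n)$ changes neither $\xi$ nor membership in $X(\Sigma_n)$. Given $U\in X$, we can therefore arrange that $\bar u_3=U_3$ and $\bar u_t-U_t$ is affine on each of $(-1,0)$ and $(\eta_n,1)$. With $U=0$, formulas (8) and (7) give (a).

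For (b), apply this modification to fields given by (R) for $(U_t(0),q,a)$. Then $\bar u_{n,t}-U_t\to0$ uniformly in the layer, and hence in $H^1$ outside it. Again (8) and (7) give the claim. ∎

**Proposition 8.** If $\Sigma_n\to\mathcal L$, then $\Sigma_n$ generates $\mathcal L$.

*Proof.* Let $E_n\rightharpoonup E$ be solutions of (1), extended by zero to $\mathbb R^2\times(-1,1)$. All test objects below may be taken real.

*Step 1: the interface fields.* For bounded sequences $w_n,w_n'\in L_{\eta_n}$ and $\varphi\in C_c^\infty(\mathbb R^2)$, Riemann sums give
$$\int\varphi\,w_n\cdot w_n'\,dx=(w_n,w_n')\int\varphi\,dx'+O(\eta_n).$$
Hence, for finite sums,
$$\Big\|\sum\varphi_kJ_nq_k\Big\|_{L^2}\to\Big\|\sum\varphi_kq_k\Big\|_{L^2(\mathbb R^2;\mathcal H)}.$$
Since $\|S\|\le1$, the corresponding upper bound holds for $\sum\varphi_kSJ_na_k$. A diagonal argument and the Riesz theorem give a subsequence and fields $p\in L^2(\mathbb R^2;\mathcal H)$, $b\in L^2(\mathbb R^2;\mathcal H^2)$ such that, for all $\varphi,q,a$,
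$$\int E_n\cdot\varphi J_nq\to\int\varphi\,(p,q),\qquad\int\operatorname{curl}E_n\cdot\varphi SJ_na\to\int\varphi\,(b,a).\tag{10}$$
Both fields vanish outside $\Gamma$.

*Step 2: the constraint.* Put $\operatorname{Per}G=\eta_n^2\sum_{m\in\mathbb Z^2}G(\cdot+\eta_nm)$. For fields supported in a fixed bounded set,
$$\|\operatorname{Per}G\|\le C\|G\|_{L^2},\qquad(\operatorname{Per}G,w)=\int G\cdot w\quad(w\in L_{\eta_n}).$$
Fix $\varphi\in C_c^\infty(\mathbb R^2)$. The fields $w_n=\operatorname{Per}(\varphi E_n)$ and $w_n^\nu=\operatorname{Per}(\partial_\nu\varphi\,E_n)$ are bounded in $X(\Sigma_n)$. They satisfy $\bar w_n=E_n^\varphi$ and
$$\operatorname{curl}w_n=\operatorname{Per}(\varphi\operatorname{curl}E_n)+\sum_{\nu=1}^2\mathbf e_\nu\times w_n^\nu.$$
Set
$$a_n=S^*\operatorname{Per}(\varphi\operatorname{curl}E_n)+(P_Ew_n^1,P_Ew_n^2)+S^*\sum_\nu\mathbf e_\nu\times(w_n^\nu)^\perp.$$
By Lemma 5, $Sa_n=P_B\operatorname{curl}w_n$ and the last term is $O(\eta_n)$. Thus $\xi_n=(\bar w_{n,t}(0),P_Ew_n,a_n)$ is a bounded sequence in $\mathcal L_n$. By (10), $J_n^*\xi_n$ converges weakly to the triple in (3). Property (C) gives $(E,p,b)\in\mathbb V_{\mathcal L}$.

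*Step 3: the equation.* Take $\varphi\in C_c^\infty(\Gamma)$ and $u_n$ from Lemma 7(b). Then $\varphi u_n\in V(\Sigma_n)$. Up to errors tending to zero in $L^2$,
$$\varphi u_n=\varphi U+\varphi J_nq,\qquad\operatorname{curl}(\varphi u_n)=\operatorname{curl}(\varphi U)+\varphi SJ_na+\sum_\nu\partial_\nu\varphi\,SJ_n(\mathbf e_\nu\otimes q).$$
The fields $J_nq$ are bounded and $\eta_n$-periodic, and their horizontal means are supported in $(0,\eta_n)$. Hence $\varphi J_nq\rightharpoonup0$, and so $\varphi u_n\rightharpoonup\varphi U$ in $H_0(\operatorname{curl},\Omega)$.

Testing (1) with $\varphi u_n$ and using (10) gives (4) for the triple (6). Lemma 4 completes the proof. ∎

## 4. Proof of Theorem 1(B)

### 4.1 Reduction to finitely many constraints

In this section we write an element of $(\mathbb R^N)^2$ as $a=(a^j)_{j\le N}$ with $a^j\in\mathbb R^2$.

**Proposition 9.** Let a size $\eta$ and a tolerance $\tau>0$ be given. Let $\mathcal M\subset\mathbb R^2\times\mathbb R^N\times(\mathbb R^N)^2$ be a subspace spanned by rational vectors. There are a screen $\Sigma$ of size $\eta$ and orthonormal functions $\psi_1,\dots,\psi_N\in L^2(0,\eta)$ with the following properties.

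(i) Every $u\in X(\Sigma)$ satisfies $\operatorname{dist}(\Xi(\bar u),\mathcal M)\le\tau\|u\|_X$, where
$$\Xi(U)=\Big(U_t(0),\ \big(\textstyle\int U_3\psi_j\big)_j,\ \big(-\int U_t'\psi_j\big)_j\Big).$$

(ii) Let $\xi=(e,p,a)\in\mathcal M$, and let $U\in X$ satisfy
$$U_t(0)=e,\qquad U_3=\sum p_j\psi_j,\quad U_t'=-\sum a^j\psi_j\quad\text{on }(0,\eta).\tag{11}$$
Then some $u\in X(\Sigma)$ satisfies $\|u-U\|_X\le\tau|\xi|$.

*Deduction of Theorem 1(B).* Approximate initial segments of an orthonormal basis of $\mathcal L$ by finitely supported rational vectors. This gives rational subspaces $\mathcal M_n$, with $N_n\to\infty$, whose orthogonal projections converge strongly to the projection onto $\mathcal L$.

Apply Proposition 9 with $\eta_n$, $\mathcal M_n$ and $\tau=1/n$. Extend the $\psi_j$ to an infinite orthonormal sequence in $L^2(0,\eta_n)$, and put $J_np=\sum p_j\psi_j\mathbf e_3$.

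For $U$ as in (11), we have $P_EU=J_np$ and $P_B\operatorname{curl}U=SJ_na$. With $u$ from (ii), the triple
$$\big(\bar u_t(0),\ P_Eu,\ J_na+S^*\operatorname{curl}(u-U)\big)\in\mathcal L_n$$
is therefore within $C|\xi|/n$ of $J_n\xi$. This gives (R).

If $\xi_n\in\mathcal L_n$ is represented by $u$, then $J_n^*\xi_n=\Xi(\bar u)$. For the third component, this follows by pairing $Sa=P_B\operatorname{curl}u$ with $\psi_j\mathbf e_\nu\times\mathbf e_3$. By (i) and Lemma 7(a), $\operatorname{dist}(J_n^*\xi_n,\mathcal M_n)\le C|\xi_n|/n$. This gives (C), and Proposition 8 applies. ∎

It remains to prove Proposition 9. Each $\psi_j$ will occupy a thin slab. Thin wires measure line integrals of the field, and pinched bundles of these wires impose the required linear relations.

### 4.2 Construction of the screen

We choose three small parameters $h,\delta,\kappa$, in this order. Constants $C$ depend only on $N$. Constants $C',c$ may also depend on $h$ and $\mathcal M$, but not on $\delta$ or $\kappa$. The symbol $o(1)$ refers to $\delta\to0$, uniformly in $\kappa$.

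**Slabs and voltages.** Take $h$ rational and put
$$d=h^6,\qquad\ell=h^4,\qquad\lambda=h^{11},\qquad\theta=h^{15},\qquad t_j=j(d+\theta),$$
with $t_N+\theta<\eta$. The *slabs* are the height intervals $(t_j-d,t_j)$ for $1\le j\le N$. The *buffers* are $(t_j,t_j+\theta)$ for $0\le j\le N$. Let $\psi_j$ be $d^{-1/2}$ times the indicator of the $j$th slab.

Use indices $i=(j,\nu)$ with $0\le j\le N$ and $\nu\in\{0,1,2\}$. Put $\mathbf e_0=0$ and define
$$\mathsf v_{j\nu}(U)=\int_0^{t_j}U_3+\ell\,\mathbf e_\nu\cdot U_t(t_j).$$
Define a rational linear map $T:\mathsf v\mapsto(e^0,p,a)$ by
$$e^j_\nu=\frac{\mathsf v_{j\nu}-\mathsf v_{j0}}{\ell}\quad(\nu=1,2),\qquad p_j=\frac{\mathsf v_{j0}-\mathsf v_{j-1,0}}{\sqrt d},\qquad a^j=-\frac{e^j-e^{j-1}}{\sqrt d}.$$
The difference between $T\mathsf v(U)$ and $\Xi(U)$ consists of integrals over buffers. Hence
$$\|T\|\le Ch^{-7},\qquad|T\mathsf v(U)-\Xi(U)|\le C\sqrt{\theta/d}\,\|U\|_X.\tag{12}$$
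For $U$ as in (11), $T\mathsf v(U)=\xi$ exactly. The subspace $\mathcal R=T^{-1}\mathcal M$ is rational, so it is the row space of an integer matrix $(M_{\alpha i})$.

**Arcs.** Let $\eta/\delta$ be an integer. Fix distinct numbers $c_i\in(0,\frac1{10})$ and put $y_i=\delta(c_i,c_i)$. Fix pairwise disjoint nondegenerate closed intervals $\Delta_i\subset(t_j+\frac34\theta,t_j+\theta)$.

The oriented arc $\gamma_i$ starts at $(y_i,\theta/4)$ and rises vertically to height $\min\Delta_i$. It then runs straight to $(y_i+\ell\mathbf e_\nu,\max\Delta_i)$.

We modify the arcs inside the *hub*, the ball of radius $\delta/4$ about $(0,0,\theta/2)$. Place in it disjoint closed circular cylinders $Z_\alpha$, one for each row of $M$. Reroute the arcs smoothly and disjointly so that:

- near $Z_\alpha$ they consist of straight strands parallel to its axis, which traverse it away from its lateral surface;
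- $\gamma_i$ traverses $Z_\alpha$ exactly $|M_{\alpha i}|$ times, in the direction given by the sign of $M_{\alpha i}$.

This is possible because the complement of the cylinders in the ball is connected, and finitely many paths in three dimensions can be made disjoint. We fix one such configuration and scale it by $\delta$.

For small $\delta$, all the arcs and their $\delta\mathbb Z^2$-translates are at mutual distance at least $3c\delta$, for some $c>0$. In the hubs this follows by scaling. Elsewhere it follows from four facts:

- vertical pieces lie on distinct lines $x'\in y_i+\delta\mathbb Z^2$;
- a slanted piece lies in a plane $x_1=\delta c_i$ or $x_2=\delta c_i$, which avoids the vertical lines of all other indices;
- slanted pieces with different indices lie at disjoint heights;
- each unmodified arc is a graph over $x_3$ with Lipschitz constant $C'$, which separates it from its own translates.

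**Conductors.** Put
$$\Lambda=\lambda/\delta^2,\qquad r=e^{-\Lambda},\qquad R=\delta^{3/2}.$$
Let $W$ be the union of the closed $r$-neighbourhoods of the arcs and the closed balls of radius $R$ about their endpoints.

In $Z_\alpha$ use an axial coordinate $\sigma$ and transverse coordinates $y$. Define
$$F(\sigma,y)=(\sigma,\rho(\sigma)y).$$
Here $\rho$ is smooth, $\kappa\le\rho\le1$, and $|\rho'|\le C'/\delta$. It equals $1$ near the two ends and $\kappa$ on the middle third.

Replace each $W\cap Z_\alpha$ by $F(W\cap Z_\alpha)$, and let $\Sigma$ be the union of all $\delta\mathbb Z^2$-translates of the result. Its boundary is smooth except near corners and end balls. There it is locally the boundary of a union of two convex bodies with a common interior point, and hence Lipschitz. So $\Sigma$ is a screen of size $\eta$.

For a field $g$ on $Z_\alpha$, let $g^F=(DF^{-1})^{\top}g\circ F^{-1}$ on $F(Z_\alpha)$, and $g^F=0$ elsewhere. Since $|DF^{-1}|\le C'/\rho$ and $\det DF=\rho^2$,
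$$\|g^F\|_{L^2}\le C'\|g\|_{L^2(Z_\alpha)}\qquad\text{uniformly in }\kappa.\tag{13}$$

### 4.3 Proof of Proposition 9(i)

Averaging $u$ over $\delta\mathbb Z^2$-translations preserves $X(\Sigma)$ and $\bar u$, and does not increase the norm. So assume that $u$ is $\delta$-periodic and $\|u\|_X\le1$. On a set whose translates overlap at most $K_0$ times, the ordinary $L^2$ norms of $u$ and $\operatorname{curl}u$ are then at most $\sqrt{K_0}\,\delta$.

Let $I\perp\mathcal R$ be a unit vector. Let $\mathcal I$ be the vector measure $\phi\mapsto\sum_iI_i\int_{\gamma_i}\phi\cdot dx$. Let $m_r$ and $m_\square$ be the uniform probability densities on the ball $B_r$ and on the centred cube of side $\delta$. We compare $u$ tested against $\mathcal I*m_r$ and against $\mathcal I*m_\square$.

*Step 1: $\int u\cdot(\mathcal I*m_r)=o(1)$.* In $Z_\alpha$ we have $\mathcal I*m_r=\iota_\alpha(y)\mathbf e_\sigma$. Here $\iota_\alpha$ is a sum of radial bumps of radius $r$, with total mass $\sum_iM_{\alpha i}I_i=0$.

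There is a transverse field $g_\alpha(y)$, compactly supported in the open cross-section, such that
$$\operatorname{curl}g_\alpha=\iota_\alpha\mathbf e_\sigma,\qquad|g_\alpha|\le\frac{C'}{r+\operatorname{dist}(y,\text{strands})}.$$
To construct it, first use a radial field whose divergence is a given bump minus a uniform bump of the same mass and of radius proportional to $\delta$. The sum of these larger bumps has mean zero, so it is the divergence of a compactly supported field bounded by $C'/\delta$. Add these fields and rotate by a right angle. In particular, $\|g_\alpha\|_{L^2(Z_\alpha)}^2\le C'\delta\Lambda$.

The field $g_\alpha^F-g_\alpha$ has compact support inside $Z_\alpha$. Pullback commutes with the exterior derivative, so
$$\mathcal I*m_r+\sum_\alpha\operatorname{curl}(g_\alpha^F-g_\alpha)$$
is supported in $\Sigma$, where $u=0$. Integration by parts and (13) give
$$\Big|\int u\cdot(\mathcal I*m_r)\Big|\le C'\delta\sqrt{\delta\Lambda}=o(1).$$

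*Step 2: changing the averaging scale.* Write $m_r-m_\square=\operatorname{div}(K_1+K_2)$, where
$$K_1(x)=\frac{x}{4\pi|x|^3}\Big(\min\{1,|x|^3/r^3\}-\min\{1,|x|^3/(c\delta)^3\}\Big).$$
The field $K_2$ is a rescaled fixed bounded solution of the remaining divergence equation. It is supported in $B_\delta$ and satisfies $|K_2|\le C'\delta^{-2}$. With $Y_k(x)=\int d\mathcal I(y)\times K_k(x-y)$, we have
$$\mathcal I*(m_r-m_\square)=\operatorname{curl}Y_1+\operatorname{curl}Y_2+(\operatorname{div}\mathcal I)*(K_1+K_2).$$
We pair these three terms with $u$, moving the curls onto $u$.

The kernel $K_1$ is supported in $B_{c\delta}$ and bounded by $C(r+|x|)^{-2}$. A straight piece of an arc therefore contributes to $Y_1$ a field bounded by $C/(r+\operatorname{dist})$. This field is supported in the $c\delta$-neighbourhood of the piece, which is disjoint from its translates. The piece has length at most $C\ell$, so the squared $L^2$ norm is at most $C\ell\Lambda$. For the pieces in the hub the bound is $C'\delta\Lambda$. The first term thus contributes at most
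$$C\delta\sqrt{\ell\Lambda}+o(1)=C\sqrt{\lambda\ell}+o(1).$$

The field $Y_2$ is bounded by $C'/\delta$. Its support has volume at most $C'\delta^2$, and the translates of the support overlap at most $C'$ times. The second term contributes at most $C'\delta$.

The measure $\operatorname{div}\mathcal I$ consists of point masses at the endpoints, and $u$ vanishes within distance $R$ of them. Since $\|K_1+K_2\|_{L^2(|x|>R)}\le C'R^{-1/2}$, the third term contributes at most $C'\delta R^{-1/2}=o(1)$.

*Step 3: identifying the voltages.* The field $u*m_\square$ is the moving average of $\bar u$ over height intervals of length $\delta$. It is bounded by $\delta^{-1/2}$, so the detours in the hub change its line integrals by at most $C'\sqrt\delta$. On the unmodified arcs, Cauchy–Schwarz in the first and last buffers gives
$$\Big|\int_{\gamma_i}(u*m_\square)\cdot dx-\mathsf v_i(\bar u)\Big|\le C\sqrt\theta+o(1).$$

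The three steps yield $|I\cdot\mathsf v(\bar u)|\le Ch^{15/2}+o(1)$, uniformly in $I$ and $u$. This bounds $\operatorname{dist}(\mathsf v(\bar u),\mathcal R)$. By (12),
$$\operatorname{dist}(\Xi(\bar u),\mathcal M)\le\big(Ch^{1/2}+o(1)\big)\|u\|_X.\tag{14}$$

### 4.4 Proof of Proposition 9(ii)

Let $U$ satisfy (11). Then $\mathsf v(U)\in\mathcal R$, so
$$\mathsf v_i(U)=\sum_\alpha k_\alpha M_{\alpha i},\qquad|k|\le C'|\xi|.$$

*Fields in the pinches.* Let $\Theta(\sigma)$ increase smoothly from $0$ to $1$ within the middle third of $Z_\alpha$. Put $\vartheta_\alpha=G(y)\Theta'(\sigma)\mathbf e_\sigma$. Here $G$ is the radial cutoff that equals $1$ up to $\kappa$ times the radius of $Z_\alpha$, vanishes beyond $\sqrt\kappa$ times that radius, and is affine in $\log|y|$ in between.

For fixed $\delta$, $G\to0$ in $H^1(\mathbb R^2)$ as $\kappa\to0$. Hence
$$\vartheta_\alpha\to0\quad\text{in }H(\operatorname{curl})\qquad(\kappa\to0).\tag{15}$$
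On $F(Z_\alpha)$, however, $\vartheta_\alpha=\nabla\Theta$. Put $U^*=U-\sum k_\alpha\vartheta_\alpha$.

*Cutoffs around the wires.* Let $\chi_i$ be the maximum of two cutoffs.

- The first equals $1$ within distance $r$ of $\gamma_i$, vanishes beyond distance $\sqrt r$, and is logarithmic in between. Its Dirichlet integral is at most $C/\Lambda$ per unit length of arc.
- The second equals $1$ on the two end balls, vanishes outside the concentric balls of radius $2R$, and has gradient at most $1/R$.

Inside each $Z_\alpha$, replace $\chi_i$ by $\chi_i\circ F^{-1}$, extended by zero. The resulting Lipschitz functions equal $1$ on the corresponding conductors. Their supports and the translates of these are disjoint, and each has volume $o(\delta^2)$.

On a tube containing $\operatorname{supp}\chi_i$ we have $\vartheta_\alpha=\nabla\Theta_{\alpha i}$. The primitive $\Theta_{\alpha i}$ is bounded by $|M_{\alpha i}|$, and equals $0$ before the hub and $M_{\alpha i}$ after it. On this tube define
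$$w_i(x)=\int_0^{x_3}U_3+U_t(x_3)\cdot(x'-y_i)-\sum_\alpha k_\alpha\Theta_{\alpha i}(x).$$
The field $U$ is constant and horizontal on each buffer. By the choice of $k$, the function $w_i$ therefore vanishes at both endpoints of $\gamma_i$. Also,
$$U^*-\nabla w_i=-\big(U_t'\cdot(x'-y_i)\big)\mathbf e_3.\tag{16}$$

Repeat $\vartheta_\alpha$, $\chi_i$ and $w_i$ periodically, and set
$$u=\Big(1-\sum\chi_i\Big)U^*-\sum w_i\nabla\chi_i.$$
This field vanishes on $\Sigma$ and equals $U$ outside the layer. Its curl is
$$\operatorname{curl}u=\Big(1-\sum\chi_i\Big)\operatorname{curl}U^*-\sum\nabla\chi_i\times(U^*-\nabla w_i),$$
so $u\in X(\Sigma)$.

*The error.* The right side of (16) is nonzero only in the slabs. There $\gamma_i$ is vertical and $|\nabla\chi_i|\le2/(\Lambda|x'-y_i|)$. Hence the three fields
$$\chi_iU,\qquad\chi_i\operatorname{curl}U,\qquad\nabla\chi_i\times(U^*-\nabla w_i)$$
are bounded by $C'|\xi|$ and supported in sets of volume $o(\delta^2)$. Their periodic norms are $o(1)|\xi|$.

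It remains to estimate $\delta^{-2}\int w_i^2|\nabla\chi_i|^2$ for one copy of the wire.

- The vertical part has length at most $Cd$, and there $|w_i|\le C(\sqrt d+\ell)|\xi|\le C\sqrt d\,|\xi|$. It contributes at most $Cd^2|\xi|^2/\lambda=Ch|\xi|^2$.
- The final segment has length at most $2\ell$, and there $|w_i|\le C\ell|\xi|$. It contributes at most $C\ell^3|\xi|^2/\lambda=Ch|\xi|^2$.
- In the hub, $|w_i|\le C'|\xi|$, and (13) gives $\int|\nabla\chi_i|^2\le C'\delta/\Lambda$. The contribution is at most $C'\delta|\xi|^2$.
- Near the endpoints, $|w_i|\le CR|\xi|$. The ball cutoffs contribute at most $CR^3\delta^{-2}|\xi|^2$.

Altogether,
$$\|u-U\|_X\le\Big(Ch^{1/2}+o(1)+C'\sum_\alpha\|\vartheta_\alpha\|_X\Big)|\xi|.\tag{17}$$
Choose $h$ small, then $\delta$ small, and finally $\kappa$ small using (15). The factors in (14) and (17) are then less than $\tau$. This proves Proposition 9 and completes Theorem 1. ∎

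## 5. Proof of Theorem 2

We state the definitions of [1] in unscaled variables and for an arbitrary direction $e\in\mathbb R^2$. The fields below are $\eta_n\mathbb Z^2$-periodic and belong to $H_{\rm loc}(\operatorname{curl},\mathbb R^3)$. Squared norms are $\eta_n^{-2}\int_{(0,\eta_n)^2\times\mathbb R}|\cdot|^2$.

- The screens are *asymptotically disconnected* in direction $e$ if there are $\Phi_n$ vanishing on $\Sigma_n$ with $\Phi_n-e\to0$ and $\operatorname{curl}\Phi_n\to0$.
- They are *asymptotically connected* in direction $e$ if there are $\Psi_n$ with $\Psi_n-\Psi^0\to0$ and $\operatorname{curl}\Psi_n\to0$ on the complement of $\Sigma_n$. Here $\Psi^0=1_{\{x_3>0\}}\mathbf e_3\times e$.

**Lemma 10.** Suppose $\Sigma_n\to\mathcal L$. Let $D_0=\{e:(e,0,0)\in\mathcal L\}$, and let $D_1\supset D_0$ be the projection of $\mathcal L$ to $\mathbb R^2$. The screens are disconnected in direction $e$ if and only if $e\in D_0$. They are connected in direction $e$ if and only if $e\perp D_1$.

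*Proof.* Fix $\zeta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Given $\Phi_n$, apply (C) to $u_n=\zeta\Phi_n$ with $a_n=S^*\operatorname{curl}u_n$. This gives $e\in D_0$. Conversely, if $e\in D_0$, take $u_n$ from Lemma 7(b) for $(\zeta e,0,0)$. Then $\Phi_n=e+(u_n-\zeta e)$ works, with the bracket extended by zero.

By (C) and Lemma 7(b), $e\perp D_1$ holds if and only if the functional
$$u\mapsto(\operatorname{curl}u,\Psi^0)=-e\cdot\bar u_t(0)$$
has norm tending to zero on $X(\Sigma_n)$. Given $\Psi_n$, the functional equals $(\operatorname{curl}u,\Psi^0-\Psi_n)+(u,\operatorname{curl}\Psi_n)$, so its norm does tend to zero.

Conversely, suppose its Riesz representatives $g_n\in X(\Sigma_n)$ tend to zero. We have $\operatorname{curl}(\Psi^0-\operatorname{curl}g_n)=g_n$ in $\{|x_3|<1\}\setminus\Sigma_n$. Outside $\Sigma_n$ put $\Psi_n=\Psi^0-\zeta\operatorname{curl}g_n$. Then $\Psi_n-\Psi^0\to0$ and
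$$\operatorname{curl}\Psi_n=\zeta g_n-\nabla\zeta\times\operatorname{curl}g_n\to0.$$
Extend $\Psi_n$ periodically into $\Sigma_n$ by the $H(\operatorname{curl})$ extension theorem for Lipschitz domains. No uniform bound on this extension is needed. ∎

*Proof of Theorem 2.* Each of (a)–(c) holds if and only if every subsequence has a further subsequence along which it holds. By Lemma 6 we may assume $\Sigma_n\to\mathcal L$. By Lemma 10, (a) then says $D_0=D_1=D$.

If (a) holds, every solution of (4) has $E\in V_D$, and $(\phi,0,0)$ is a test triple for each $\phi\in V_D$. So $E$ solves the $D$-problem, which proves (b). This argument works for every $z$, and so also recovers Theorem 2.1 of [1].

Next, $A_z(E_n,E_n)=f(E_n)\to f(E)$. Therefore
$$A_z(E_n-E,E_n-E)\to f(E)-A_z(E,E)=\|b\|^2-z\|p\|^2.$$
Since $z$ is absorbing, convergence is strong if and only if $p=0$ and $b=0$. Under (b) the middle expression vanishes, so (c) follows.

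Finally, suppose convergence is strong for every $f$. Then $p$ and $b$ always vanish, so $E$ lies in $V_{D_0}$ and solves the $D_0$-problem. If $f$ vanishes on $V_{D_0}$, then $E=0$, and (4) gives $f(\phi)=0$ for every $(\phi,\tilde p,\tilde b)\in\mathbb V_{\mathcal L}$. By Hahn–Banach, all these $\phi$ lie in $V_{D_0}$. Applying this to the triples (6) gives $D_1=D_0$.

The limiting solution operator has range $V_{D_0}$, which determines $D_0$. Thus $D_0$ does not depend on the subsequence, and it equals $D$ under (c). This proves (c)⇒(a) and the last assertion. ∎

## 6. Examples and proof of Theorem 3

By Theorem 1(B), each law below is generated by a sequence of screens.

### 6.1 The critical wire law

Take $\mathcal H=\mathbb R$ and $\mathcal L=\{(e,p,a):a_1=-\beta e_1\}$, with $\beta^2=2/\alpha$. Then (5) reads
$$b_1=\partial_1p-\beta E_1,\qquad b_2=0,\qquad zp=-\partial_1b_1,\qquad i\omega\mu\,\mathsf j=(\beta b_1,0).$$
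Eliminating $p$ and $b$ gives exactly (2). So the perfect-conductor law of [2] corresponds to one scalar field and one constraint.

### 6.2 All local passive reciprocal sheets

Let $\mathsf B$ be a real symmetric nonnegative $2\times2$ matrix. Let $\mathsf m$ be a measure on the pairs $(t,v)\in[0,\infty)\times S^1$, with $\int(1+t)^{-1}d\mathsf m<\infty$. Take $\mathcal H=L^2(\mathsf m)\oplus\mathbb R^2\oplus L^2(\mathsf m)$, and define $\mathcal L$ by
$$p=(q,\mathsf B^{1/2}e,0),\qquad a_1=(*,*,g),\qquad a_2=(*,*,0),\qquad g+\sqrt t\,q=v\cdot e.$$
Stars denote unconstrained entries. Every $e$ is admissible, with
$$g=1_{\{t\le1\}}\,v\cdot e,\qquad q=1_{\{t>1\}}\,t^{-1/2}\,v\cdot e.\tag{18}$$

The second condition in (5) makes the starred entries of $b$ vanish. It then says that
$$(i\omega\mu\,\mathsf j-z\mathsf BE_t)\cdot\tilde e+\int(g\tilde g-zq\tilde q)\,d\mathsf m=0\qquad\text{whenever }\tilde g+\sqrt t\,\tilde q=v\cdot\tilde e.$$
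Taking first $\tilde e=0$ and then general $\tilde e$ gives
$$zq=-\sqrt t\,g,\qquad(z-t)g=z\,v\cdot E_t,\qquad i\omega\mu\,\mathsf j=z\mathsf BE_t-\int gv\,d\mathsf m.\tag{19}$$
For $\varepsilon=\mu=1$ and $s=-i\omega$ with $\operatorname{Re}s>0$, this becomes
$$\mathsf j=\Big(s\mathsf B+\int\frac{s}{s^2+t}\,v\otimes v\,d\mathsf m\Big)E_t.\tag{20}$$
The bracket is the classical Cauer–Herglotz representation of an arbitrary symmetric positive-real matrix function. Hence every local passive reciprocal surface admittance is a limit of perfect conductors.

*Proof of Theorem 3.* Take $\mathsf B=0$ and $d\mathsf m=\pi^{-1}t^{-1/2}dt\otimes(\delta_{\mathbf e_1}+\delta_{\mathbf e_2})$, and let $\Sigma_n$ generate this law. The bracket in (20) is the identity, which proves (i).

For (ii), take $f_h=0$ and
$$f_e=\mathbf e_1\sin(\pi x_2)\,\big(1_{(l,3l)}+i\,1_{(l',3l')}\big)(1-x_3),\qquad l=\tfrac14,\quad l'=\tfrac1{4\sqrt2}.$$
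Suppose that for some $\omega>0$ a subsequence has bounded solutions. Then (4) has a solution with $z=\omega^2$. Since $(z-t)^{-1}$ is not square integrable near $t=z$, (19) forces $E_t=0$, and then $g=q=0$. Thus $p=0$, $b=0$ and $E\in V_{\{0\}}$.

Put $k^2=\omega^2-\pi^2$ and
$$\phi=\mathbf e_1\sin(\pi x_2)\,k^{-1}\sin\big(k(1-|x_3|)\big),$$
interpreted by continuity at $k=0$. This real field belongs to $H_0(\operatorname{curl},\Omega)$. By (18), it is the first component of an element of $\mathbb V_{\mathcal L}$. Hence $f(\phi)=A_z(E,\phi)$.

Off $\Gamma$ we have $\operatorname{curl}\operatorname{curl}\phi=z\phi$. Integration by parts, justified by Lemma 4 for $V_{\{0\}}$, gives $A_z(E,\phi)=0$. On the other hand,
$$f(\phi)=i\omega k^{-2}\big(\sin(2kl)\sin(kl)+i\sin(2kl')\sin(kl')\big).$$
The real number $k^{-2}\sin(2kl)\sin(kl)$ vanishes only when $2kl\in\pi\mathbb Z\setminus\{0\}$, and likewise for $l'$. Since $l/l'$ is irrational, $f(\phi)\ne0$. This contradiction proves (ii). ∎

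### 6.3 A sharp restriction on spatial dispersion

Let $\Gamma=\mathbb R^2$ and $z=-s^2$ with $s>0$. Then (4) is a minimization problem. Minimizing over $(p,b)$ in Fourier variables leaves the surface energy $\int Q(s,k)[\widehat E_t(k)]\,dk$, where
$$Q(s,k)[e]=\inf\{|a+ik\otimes p|^2+s^2|p|^2:(e,p,a)\in\mathcal L\}.$$
The $k$-gradient of the expression in braces has modulus at most $2|a+ik\otimes p|\,|p|$. This is at most $1/s$ times the expression itself. Hence every limit of screens satisfies
$$Q(s,k)[e]\le\exp(|k-k'|/s)\;Q(s,k')[e].\tag{21}$$

For example, consider a Drude sheet with nonlocal parameter $\beta\ge0$:
$$Q(s,k)[e]=\min_{q\in\mathbb C}\big(|i\beta kq-e|^2+s^2|q|^2\big).$$
This sheet is passive for every $\beta$, but it is a limit of screens if and only if $\beta\le1$.

Indeed, for $k$ parallel to $e$ the symbol equals $s^2|e|^2/(s^2+\beta^2|k|^2)$. Its logarithmic derivative in $|k|$ attains the modulus $\beta/s$, so (21) forces $\beta\le1$. Conversely, for $\beta\le1$ it is the symbol of the law with $\mathcal H=\mathbb R^2$, $p=(\beta q,\sqrt{1-\beta^2}\,q)$, $a^1=-e$ and $a^2$ unconstrained.
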